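\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\mmu}{\boldsymbol{\mu}}
\newcommand{\rig}{\boldsymbol{\varrho}}
\newcommand{\eps}{\varepsilon}
\newcommand{\teta}{\vartheta}
\newcommand{\bt}{\bar\vartheta}
\newcommand{\be}{\bar e}
\newcommand{\io}{\int_\Omega}
\newcommand{\iq}{\iint_{Q_T}}
\newcommand{\iqt}{\iint_{Q_t}}
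\newcommand{\one}{\mathbf{1}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Global solutions to a degenerating PDE system for\\
solid--liquid phase transitions in thermoviscoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Fr\'emond's model for the melting and freezing of a thermoviscoelastic body, in the form
analyzed by Rocca and Rossi. The viscosity vanishes in the solid phase and the stiffness vanishes in the
liquid phase, so the momentum equation changes type across an unknown interface. In more than one
space dimension, solutions of the reversible problem were known only for short times and away from the
pure phases, or after removing the degeneracy.

We prove global existence in dimensions two and three for arbitrary data of finite energy. Both pure phases
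are allowed, the phase equation contains the ordinary Laplacian, and the quadratic dissipative heat sources
are retained. If the heat capacity and the conductivity grow like an arbitrarily small positive power of the
temperature, then the heat and momentum equations hold in the sense of distributions without defect
measures, the phase inclusion holds almost everywhere, and the total energy is balanced at every time. For
unit heat capacity and conductivity we obtain entropic solutions with an exact energy balance.

The main tool is a well-posedness theorem for elastodynamics with a degenerate Kelvin--Voigt viscosity whose
coefficient is merely a bounded supersolution of a heat equation.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 35K65, 35M33, 35R35, 74F05, 80A22.

\section{Introduction}
This paper is about the PDE system
\begin{align}
&\mathsf c(\teta)\teta_t+\chi_t\teta-\dive(\mathsf K(\teta)\nabla\teta)
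 =g+\varkappa\big(|\chi_t|^2+\chi\V\eps(\uu_t):\eps(\uu_t)\big),\label{heat}\\
&\uu_{tt}-\dive\big(\chi\V\eps(\uu_t)+(1-\chi)\E\eps(\uu)\big)=\ff,\label{mom}\\
&\chi_t-\Delta\chi+\partial I_{[0,1]}(\chi)+\gamma(\chi)\ni\tfrac12\E\eps(\uu):\eps(\uu)+\teta,\label{phase}
\end{align}
posed in $Q:=\Omega\times(0,\infty)$, where $\Omega\subset\R^d$ is bounded and $d\in\{2,3\}$. We impose
\begin{equation}\label{bic}
\partial_{\mathbf n}\teta=\partial_{\mathbf n}\chi=0,\quad \uu=\mathbf 0\quad\text{on }\partial\Omega,
\qquad (\teta,\uu,\uu_t,\chi)|_{t=0}=(\teta_0,\uu_0,\vv_0,\chi_0).
\end{equation}
The unknowns are the absolute temperature $\teta$, the displacement $\uu$, with symmetric gradient
$\eps(\uu)$, and the liquid fraction $\chi\in[0,1]$. The material is
\begin{itemize}
\item[-] an undamped \emph{elastic solid} where $\chi=0$;
\item[-] a \emph{viscous liquid} where $\chi=1$;
\item[-] a Kelvin--Voigt medium in the \emph{mushy region} $0<\chi<1$.
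\end{itemize}

\subsection{The model}
The system comes from Fr\'emond's theory of microscopic motions \cite{fremond}; a derivation is given in
\cite{RR08a,RR14}. With $\E$ and $\V$ the elasticity and viscosity tensors, set
\[
e(\uu):=\tfrac12\E\eps(\uu):\eps(\uu).
\]
The free energy density is
\[
\psi_0(\teta)+(1-\chi)e(\uu)+\tfrac12|\nabla\chi|^2+I_{[0,1]}(\chi)+\widehat\gamma(\chi)-\teta\chi .
\]
Here $\mathsf c(\teta)=-\teta\psi_0''(\teta)$ is the heat capacity, $I_{[0,1]}$ is the indicator function of
convex analysis, and $\widehat\gamma$ is a smooth, possibly nonconvex, primitive of $\gamma$. The mechanical
pseudopotential of dissipation is $\frac12|\chi_t|^2+\frac12\chi\V\eps(\uu_t):\eps(\uu_t)$, and the heat flux is
$-\mathsf K(\teta)\nabla\teta$. No sign is imposed on $\chi_t$, so the transition is \emph{reversible}.

The value $\varkappa=1$ gives the \emph{full}, thermodynamically consistent model, and $\varkappa=0$ corresponds
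to the \emph{small perturbation assumption}. In the notation of \cite{RR14} we are in the case $a(\chi)=\chi$,
$b(\chi)=1-\chi$, $\mu=0$, $\rho=0$ (no thermal expansion), with the Laplacian in place of the $p$-Laplacian.

\subsection{Mathematical difficulties and related literature}
Four features stand in the way of a global existence theory.
\begin{enumerate}
\item[\bf 1)] Equation \eqref{mom} is hyperbolic on $\{\chi=0\}$ and provides no compactness for $\eps(\uu)$.
Yet \eqref{phase} is quadratic in $\eps(\uu)$.
\item[\bf 2)] A material point may melt and freeze repeatedly, so oscillations carried by the solid can enter
the mushy region.
\item[\bf 3)] The right-hand side of \eqref{phase} is only integrable, and $\chi$ is not known to be continuous.
\item[\bf 4)] For $\varkappa=1$, passing to the limit in \eqref{heat} requires strong convergence of the dissipation.
\end{enumerate}

Rocca and Rossi \cite{RR08a,RR08b} avoided {\bf 1)} by choosing data and potentials which keep $\chi$ away from
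the degenerate values. They proved local well-posedness in three dimensions for $\varkappa=0$, and global
well-posedness in one dimension. Assun\c c\~ao and Boldrini \cite{AB} obtained global solutions touching the pure
phases for a modified system, with constant latent heat and an added dissipation that also damps the solid.

In \cite{RR14}, global solutions for $\varkappa=0$ are constructed when the viscosity is bounded away from zero
and $\Delta$ is replaced by a $p$-Laplacian with $p>d$, which removes {\bf 3)}. The degenerate limit is then taken
under the constraint $\chi_t\le0$, which removes {\bf 2)}. As in the work on complete damage \cite{MRZ} (see also
\cite{HK}), the limit problem is stated in terms of quasi-stresses. The phase equation survives as a one-sided
variational inequality together with a generalized energy inequality. The reversible degenerate case is left
open in \cite{RR14}, whose argument relies on both the monotonicity and the continuity of $\chi$.

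Difficulty {\bf 4)} led to the \emph{entropic} solutions of Feireisl, Petzeltov\'a and Rocca \cite{FPR}. Their
existence was proved in \cite{RR15} for nondegenerate viscosity and stiffness, superlinear conductivity and, in
the reversible case, $p>d$. Constant conductivity was treated in \cite{LRS}, without displacements and with an
energy inequality. Finally, for Kelvin--Voigt materials with a \emph{prescribed} degenerate viscosity on cracked
domains, Caponi and Sapio \cite{CS} proved existence, and uniqueness under additional regularity assumptions.

\subsection{Our results}
Theorems \ref{t:weak} and \ref{t:entropic} give global solutions of \eqref{heat}--\eqref{bic} with no
restriction on the size of the data or on the initial distribution of the phases. To our knowledge, they are the
first global existence results for the reversible degenerate system in more than one dimension. The viscous
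stress is expressed through the actual strain rate, the whole inclusion \eqref{phase} holds almost everywhere, and
the energy balance is an equality.

The proofs exploit one property of \eqref{phase}: since its right-hand side is nonnegative,
\begin{equation}\label{super}
\chi_t-\Delta\chi\ge-L
\end{equation}
for a constant $L$ depending only on $\gamma$. We use this in two ways.

First, Theorem \ref{t:linear} shows that \eqref{mom} is well posed for every coefficient satisfying
\eqref{super}, and that its solution depends continuously on $\chi$ in the strong topology. The point is to
justify testing by $\uu_t$, which has no derivatives in the solid. This is a density problem in a weighted Sobolev
space, and for general weights density fails \cite{zhikov}. It goes back to Moser \cite{moser} that a nonnegative
supersolution dominates its averages over balls of radius $r$ after a waiting time of order $r^2$. We combine this
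with a smoothing operator built from the elastic wave group, a device due to Cheeger, Gromov and Taylor
\cite{CGT}. The waiting time is harmless, because elastic waves of length $r$ evolve on the much longer time
scale $r$.

Second, we differentiate \eqref{phase} in time and use $\chi$ itself as a weight in an inequality of Kato type.
This weight matches the degeneracy of the viscosity, and it yields an $L^1$ bound for $e(\uu)\chi_t^-$. From this
bound we derive a chain rule for \eqref{phase}, and then the strong convergence of $\chi_t$.

\paragraph{Plan of the paper.} Section \ref{s:setup} contains the assumptions and the statements. Section
\ref{s:approx} introduces a nondegenerate approximation and derives the a priori estimates. Theorem
\ref{t:linear} is proved in Section \ref{s:linear}, and Theorems \ref{t:weak} and \ref{t:entropic} in Section
\ref{s:proofs}. The results are as follows.

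\begin{center}
\begin{tabular}{|l|l|}
\hline
{\bf Setting}&{\bf Result}\\ \hline
$\mathsf c,\mathsf K\sim(1+\teta)^{\sigma-1}$, $\sigma>1$, $\varkappa\in\{0,1\}$&
 Theorem \ref{t:weak}: global weak solutions, energy equality\\ \hline
$\mathsf c=\mathsf K=1$, $\varkappa=1$& Theorem \ref{t:entropic}: global entropic solutions, energy equality\\ \hline
equation \eqref{mom}, $\chi$ given as in \eqref{super}& Theorem \ref{t:linear}: existence, uniqueness, strong stability\\ \hline
\end{tabular}
\end{center}

\section{Setup and results}\label{s:setup}

\subsection{Notation and preliminaries}
Throughout, $\Omega$ is a bounded connected open set with $\mathrm C^2$ boundary, and $Q_T:=\Omega\times(0,T)$. We
write $L^p$, $H^1$, $H^1_0$, $H^{-1}$ for spaces of scalar, vector or tensor fields on $\Omega$, and $\|\cdot\|$ for
the norm of $L^2$. We omit $\mathrm dx\,\mathrm dt$ from integrals, and set $y^\pm:=\max\{\pm y,0\}$ and
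$D_hy(t):=(y(t+h)-y(t))/h$. Constants $C$ may depend on $T$ and on the data, but not on the approximation
parameters, unless we say otherwise.

Let $A:=-\dive(\E\eps(\cdot))$ with Dirichlet conditions. It is a positive self-adjoint operator on $L^2$ with form
domain $H^1_0$, and an isomorphism from $H^1_0$ to $H^{-1}$.

\paragraph{Useful inequalities.} By elliptic regularity \cite{ADN},
\begin{equation}\label{adn}
\|\zz\|_{W^{2,6}}\le C\|A\zz\|_{L^6}\qquad\text{if }\zz\in H^1_0\text{ and }A\zz\in L^6.
\end{equation}
Let $B$ be a ball of radius $r$ and let $\vv,\eps(\vv)\in L^2(B)$. The Korn--Poincar\'e inequality provides an
affine map $\rig$ with $\eps(\rig)=0$ and
\begin{equation}\label{korn}
\|\vv-\rig\|_{L^2(B)}\le Cr\|\eps(\vv)\|_{L^2(B)}.
\end{equation}
If $\vv$ vanishes on a ball of radius $r/6$ inside $B$, one can take $\rig=\mathbf 0$, because the $L^2$ norms of an
affine map on the two balls are comparable.

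We denote by $(P_\tau)$ the Neumann heat semigroup on $\Omega$ and by $p_\tau(x,y)$ its kernel. The Gaussian lower
bound for $p_\tau$, valid on bounded Lipschitz domains \cite{GS}, gives a constant $c_\Omega>0$ such that
\begin{equation}\label{kernel}
p_{r^2}(x,y)\ge c_\Omega r^{-d}\qquad\text{for }x,y\in\Omega,\ |x-y|\le4r,\ 0<r\le1 .
\end{equation}

\paragraph{Admissible coefficients.} We use \eqref{super} in the following integrated form.
\begin{definition}
Let $L>0$. A function $\chi\in\mathrm C^0([0,\infty);L^2)$ with $0\le\chi\le1$ is \emph{$L$-admissible} if
\begin{equation}\label{adm}
\chi(t)\ge P_\tau\chi(t-\tau)-L\tau\quad\text{a.e.\ in }\Omega,\qquad\text{for all }0<\tau<t.
\end{equation}
\end{definition}
Such a function has a lower semicontinuous representative, namely
\begin{equation}\label{lsc}
\chi^*(x,t):=\sup_{0<\tau<t}\big(P_\tau\chi(t-\tau)(x)-L\tau\big).
\end{equation}
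Indeed, the expression in brackets is continuous in $(x,t,\tau)$. So $\chi^*$ is lower semicontinuous, the supremum
may be taken over rational $\tau$, and $\chi^*(t)\le\chi(t)$ a.e. The opposite inequality holds since
$P_\tau\chi(t-\tau)\to\chi(t)$ in $L^2$ as $\tau\downarrow0$. We identify $\chi$ with $\chi^*$. Then
\[
\calO:=\{(x,t)\in Q:\ \chi(x,t)>0\}
\]
is open, and $\chi$ is bounded away from zero on compact subsets of $\calO$.

\subsection{Assumptions and weak formulations}
\noindent{\bf Hypothesis (I).} $\mathsf c\in\mathrm C^1([0,\infty))$, and there are $\sigma\ge1$ and $c_0,c_1>0$ such that
\[
c_0(1+\teta)^{\sigma-1}\le\mathsf c(\teta)\le c_1(1+\teta)^{\sigma-1},\qquad
|\mathsf c'(\teta)|\le c_1(1+\teta)^{\sigma-2}.
\]
\noindent{\bf Hypothesis (II).} $\mathsf K\in\mathrm C^0([0,\infty))$, and $\mathsf K/\mathsf c$ lies between two
positive constants.

\smallskip
\noindent{\bf Hypothesis (III).} $\E$ and $\V$ are constant, symmetric, positive definite linear maps on the space of
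symmetric $d\times d$ matrices.

\smallskip
\noindent{\bf Hypothesis (IV).} $\widehat\gamma\in\mathrm C^2(\R)$ and $\gamma=\widehat\gamma'$. For the coupled
system we fix $L:=1+\max_{[0,1]}|\gamma|$.

\paragraph{Enthalpy transformation.} As in \cite{roub,RR14}, we pass to the enthalpy
$w=\int_0^\teta\mathsf c(s)\,\mathrm ds$. We write $\teta=\Theta(w)$, with $\Theta(w):=0$ for $w<0$, and
$k(w):=(\mathsf K/\mathsf c)(\Theta(w))$. The function $k$ is continuous and lies between two positive constants. For
$w\ge0$, the quantities $1+w$ and $(1+\Theta(w))^\sigma$ are comparable, and
\begin{equation}\label{Theta}
0<\Theta'(w)\le C(1+w)^{1/\sigma-1},\qquad|\Theta''(w)|\le C(1+w)^{1/\sigma-2}.
\end{equation}

\paragraph{Problem and Cauchy data.} We assume, for every $T>0$,
\begin{equation}\label{data}
\begin{gathered}
\ff\in L^2(Q_T),\qquad 0\le g\in L^1(Q_T),\qquad 0\le\teta_0\in L^\sigma,\\
\uu_0\in H^1_0,\qquad\vv_0\in L^2,\qquad\chi_0\in H^1,\quad0\le\chi_0\le1 .
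\end{gathered}
\end{equation}
The initial enthalpy $w_0$ then belongs to $L^1$. The conditions on the initial data correspond to finiteness of
the \emph{total energy}
\[
\mathscr E:=\io\Big(w+\tfrac12|\uu_t|^2+(1-\chi)e(\uu)+\tfrac12|\nabla\chi|^2+\widehat\gamma(\chi)\Big),
\]
with the initial strain taken square integrable on all of $\Omega$. We denote the initial value of $\mathscr E$ by
$\mathscr E_0$.

\paragraph{The momentum equation.}
\begin{definition}\label{d:mom}
Let $\chi$ be $L$-admissible. We call $\uu$ a \emph{weak solution} of \eqref{mom} if $\uu(0)=\uu_0$,
$\uu_t(0)=\vv_0$ and, for every $T>0$:
\begin{enumerate}
\item $\uu\in L^\infty(0,T;H^1_0)\cap W^{1,\infty}(0,T;L^2)\cap H^2(0,T;H^{-1})$;
\item the distribution $\eps(\uu_t)$ belongs to $L^2_{\rm loc}(\calO)$, and the function
$\mmu$, equal to $\sqrt\chi\,\eps(\uu_t)$ in $\calO$ and to $0$ elsewhere, belongs to $L^2(Q_T)$;
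\item $\uu_{tt}-\dive\big(\sqrt\chi\,\V\mmu+(1-\chi)\E\eps(\uu)\big)=\ff$ in $H^{-1}$, a.e.\ in $(0,T)$.
\end{enumerate}
\end{definition}
Thus the viscous stress is $\chi\V\eps(\uu_t)$ where $\chi>0$, and it vanishes in the solid. The field $\mmu$ plays
the role of the viscous quasi-stress of \cite{MRZ,RR14}.

We also need the nondegenerate equation
\begin{equation}\label{momdelta}
\uu_{tt}-\dive\big((\chi+\delta)\V\eps(\uu_t)+(1-\chi)\E\eps(\uu)\big)=\ff,\qquad\uu(0)=\uu_0,\ \ \uu_t(0)=\vv_0 .
\end{equation}
For $\delta>0$ and any measurable $\chi$ with values in $[0,1]$, the Galerkin method gives a unique solution in
$H^1(0,T;H^1_0)\cap H^2(0,T;H^{-1})$. Put
\begin{equation}\label{mudelta}
\mmu_\delta:=\sqrt{\chi+\delta}\,\eps(\uu_t),\qquad\lambda_\delta:=\frac{\chi}{\sqrt{\chi+\delta}},\qquad
\calM[\uu](t):=\io\Big(\tfrac12|\uu_t(t)|^2+e(\uu(t))\Big).
\end{equation}
Note that $0\le\lambda_\delta\le1$ and $|\lambda_\delta-\sqrt\chi|\le\sqrt\delta$. We move the term
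$\chi\E\eps(\uu)$ to the right-hand side of \eqref{momdelta} and test by $\uu_t$. This gives an identity which
involves no derivative of $\chi$:
\begin{equation}\label{endelta}
\calM[\uu](t)+\iqt\V\mmu_\delta:\mmu_\delta=\calM[\uu](0)+\iqt\big(\lambda_\delta\E\eps(\uu):\mmu_\delta+\ff\cdot\uu_t\big).
\end{equation}

\paragraph{The phase inclusion.} Let $\teta,e(\uu)\in L^1(Q_T)$ for all $T$. We say that $\chi$ \emph{solves}
\eqref{phase} if $\chi(0)=\chi_0$ and, for all $T$, we have $\chi\in L^\infty(0,T;H^1)\cap W^{1,1}(0,T;L^1)$ and there
is $\xi\in L^1(Q_T)$, with $\xi\in\partial I_{[0,1]}(\chi)$ a.e., such that
\begin{equation}\label{wphase}
\io\nabla\chi\cdot\nabla\psi+\io\big(\chi_t+\xi+\gamma(\chi)-e(\uu)-\teta\big)\psi=0
\qquad\text{for all }\psi\in H^1\cap L^\infty,\text{ a.e.\ in }(0,T).
\end{equation}
In particular $\Delta\chi\in L^1(Q_T)$, and \eqref{phase} holds almost everywhere.

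\subsection{Global existence results}
\begin{maintheorem}[Global weak solutions, $\sigma>1$]\label{t:weak}
Let $\varkappa\in\{0,1\}$. Assume Hypotheses (I)--(IV) with $\sigma>1$, and \eqref{data}. Then there are
$w\ge0$, $\uu$ and an $L$-admissible $\chi$ such that, with $\teta:=\Theta(w)$, for all $T>0$ and
$1\le r<\frac{d+2}{d+1}$,
\begin{gather*}
w\in\mathrm C^0([0,T];L^1)\cap L^r(0,T;W^{1,r}),\qquad\uu\in\mathrm C^0([0,T];H^1_0)\cap\mathrm C^1([0,T];L^2),\\
\chi\in\mathrm C^0([0,T];H^1)\cap H^1(0,T;L^2),\qquad\teta\chi_t\in L^1(Q_T),
\end{gather*}
and the following statements hold.
\begin{enumerate}
\item $\uu$ is a weak solution of \eqref{mom}, $\chi$ solves \eqref{phase}, and for all $t\ge0$ and
$\varphi\in\mathrm C^1(\overline Q)$
\begin{equation}\label{wheat}
\begin{aligned}
&\io w(t)\varphi(t)-\io w_0\varphi(0)+\iqt\big(k(w)\nabla w\cdot\nabla\varphi-w\varphi_t+\teta\chi_t\varphi\big)\\
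&\qquad=\iqt\big(g+\varkappa|\chi_t|^2+\varkappa\V\mmu:\mmu\big)\varphi .
\end{aligned}
\end{equation}
\item For every $t\ge0$ we have the total energy equality
\begin{equation}\label{total}
\mathscr E(t)+(1-\varkappa)\iqt\big(|\chi_t|^2+\V\mmu:\mmu\big)=\mathscr E_0+\iqt(g+\ff\cdot\uu_t).
\end{equation}
\item If $\varkappa=1$ and $\operatorname{ess\,inf}\teta_0>0$, then $\teta\ge c/(1+t)$ a.e.\ in $Q$ for some $c>0$.
\end{enumerate}
\end{maintheorem}

At the endpoint $\sigma=1$ we formulate the heat equation through the two laws of thermodynamics, as in
\cite{FPR,RR15,LRS}.

\begin{maintheorem}[Global entropic solutions, $\mathsf c=\mathsf K=1$]\label{t:entropic}
Let $\mathsf c=\mathsf K=1$ and $\varkappa=1$. Assume Hypotheses (III) and (IV), \eqref{data}, and
$\operatorname{ess\,inf}\teta_0>0$. Then there are $\teta=w\ge c/(1+t)$, $\uu$ and an $L$-admissible $\chi$ such
that, for all $T>0$,
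\[
\teta\in L^\infty(0,T;L^1)\cap L^{7/6}(Q_T),\qquad\log\teta\in L^2(0,T;H^1),\qquad\chi_t/\sqrt\teta\in L^2(Q_T).
\]
Moreover, $\uu$ is a weak solution of \eqref{mom}, $\chi$ solves \eqref{phase}, the equality \eqref{total} holds for
almost all $t$, and for every $0\le\varphi\in\mathrm C^1_{\rm c}(\overline\Omega\times[0,\infty))$
\begin{equation}\label{entropy}
\begin{aligned}
&\iint_Q\Big(|\nabla\log\teta|^2+\frac{g+|\chi_t|^2+\V\mmu:\mmu}{\teta}\Big)\varphi\\
&\qquad\le\iint_Q\big(\nabla\log\teta\cdot\nabla\varphi-(\log\teta+\chi)\varphi_t\big)-\io(\log\teta_0+\chi_0)\varphi(0).
\end{aligned}
\end{equation}
\end{maintheorem}

Both theorems rest on the following result. It assumes neither continuity of $\chi$ nor regularity of its zero set.

\begin{maintheorem}[The degenerating momentum equation]\label{t:linear}
Assume Hypothesis (III), let $\ff,\uu_0,\vv_0$ be as in \eqref{data}, and let $\chi$ be $L$-admissible for some $L>0$.
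\begin{enumerate}
\item Equation \eqref{mom} has a unique weak solution. It belongs to
$\mathrm C^0([0,\infty);H^1_0)\cap\mathrm C^1([0,\infty);L^2)$, and for all $t\ge0$
\begin{equation}\label{enid}
\calM[\uu](t)+\iqt\V\mmu:\mmu=\calM[\uu](0)+\iqt\big(\sqrt\chi\,\E\eps(\uu):\mmu+\ff\cdot\uu_t\big).
\end{equation}
\item Let $\delta_n\downarrow0$, and let $\chi_n$ be $L$-admissible with $\chi_n\to\chi$ in $\mathrm C^0([0,T];L^2)$ for
all $T$. Let $\uu_n$ and $\mmu_n$ correspond to $(\chi_n,\delta_n)$ through \eqref{momdelta}--\eqref{mudelta}. Then, for
every $t\ge0$,
\[
\uu_n(t)\to\uu(t)\ \text{ in }H^1_0,\qquad\partial_t\uu_n(t)\to\uu_t(t)\ \text{ in }L^2,\qquad\mmu_n\to\mmu\ \text{ in }L^2(Q_t).
\]
\end{enumerate}
\end{maintheorem}

\begin{remark}
As in \cite{RR08a,RR14}, the remaining physical constants have been set equal to one. This plays no role in
Theorems \ref{t:weak} and \ref{t:linear}. It does matter in Theorem \ref{t:entropic}: the Sixth a priori estimate below
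would fail for a very large latent heat. We do not prove uniqueness for the coupled system, and we do not treat
thermal expansion.
\end{remark}

\section{Approximation}\label{s:approx}

\subsection{Setup of the approximation}
For $n\in\mathbb N$ and $s\ge0$, let $T_n(s):=s/(1+s/n)$ and $\Theta_n:=T_n\circ\Theta$. Since $0<T_n'\le1$ and
$|T_n''(s)|\le2/(1+s)$, the functions $\Theta_n$ satisfy \eqref{Theta} uniformly in $n$. We set $w_{0n}:=T_n(w_0)$ and
$\chi_{0n}:=P_{1/n}\chi_0$, so that $w_{0n}\to w_0$ in $L^1$ and $\chi_{0n}\to\chi_0$ in $H^1$.

\begin{problem}\label{p:n}
Find, on the time interval $(0,n)$, functions
\[
w\in L^2(0,n;H^1)\cap H^1(0,n;(H^1)'),\qquad\uu,\qquad\chi\in L^2(0,n;H^2)\cap H^1(0,n;L^2),
\]
such that $\uu$ solves \eqref{momdelta} with $\delta=1/n$ and, with $\be:=T_n(e(\uu))$ and $\bt:=\Theta_n(w)$,
\begin{align}
&w_t-\dive(k(w)\nabla w)=R:=T_n(g+\varkappa\V\mmu_\delta:\mmu_\delta)+\varkappa|\chi_t|^2-\bt\chi_t,\label{wn}\\
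&\chi_t-\Delta\chi+\xi=F:=\be+\bt-\gamma(\chi),\qquad\xi\in\partial I_{[0,1]}(\chi).\label{chin}
\end{align}
Both equations carry homogeneous Neumann conditions, and $w(0)=w_{0n}$, $\chi(0)=\chi_{0n}$.
\end{problem}

Let $M:=\{0<\chi<1\}$. The functions $\chi_t$ and $\Delta\chi$ vanish a.e.\ on every level set of $\chi$. Hence
\eqref{chin} implies
\begin{equation}\label{nu}
\nu:=\chi_t-\Delta\chi=F\one_M\ge(\be+\bt)\one_M-L,\qquad\chi_t=0\ \text{ a.e.\ outside }M.
\end{equation}
By Duhamel's formula, $\chi$ is $L$-admissible once we extend it by $P_{t-n}\chi(n)$ for $t>n$.

\subsection{Existence for the approximate problem}
\begin{lemma}\label{l:exist}
Under Hypotheses (I)--(IV) and \eqref{data}, Problem \ref{p:n} has a solution, and $w\ge0$. If $\varkappa=1$ and
$\operatorname{ess\,inf}\teta_0>0$, then $w\ge c/(1+t)$ with $c>0$ independent of $n$.
\end{lemma}
\begin{proof}
In the fixed point argument, bounds may depend on $n$. Let $(\tilde w,\tilde\chi)\in L^2(Q_n)^2$ with
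$0\le\tilde\chi\le1$. First solve \eqref{momdelta} with coefficient $\tilde\chi$. Next solve the obstacle problem
\eqref{chin} with the bounded right-hand side $F=T_n(e(\uu))+\Theta_n(\tilde w)-\gamma(\tilde\chi)$; see \cite{brezis}.
Since $\chi_t-\Delta\chi=F\one_M$, maximal parabolic regularity bounds $\chi_t$ in $L^p(Q_n)$ for all $p<\infty$. Finally
solve the linear equation obtained from \eqref{wn} by writing $\tilde w$ in $k$ and in $\Theta_n$. Its right-hand side is
bounded in $L^2(Q_n)$. These bounds do not depend on $(\tilde w,\tilde\chi)$, so the map
$(\tilde w,\tilde\chi)\mapsto(w,\chi)$ has relatively compact range in $L^2(Q_n)^2$.

To check continuity, let $(\tilde w_j,\tilde\chi_j)\to(\tilde w,\tilde\chi)$. The difference $\uu_j-\uu$ solves
\eqref{momdelta} with coefficient $\tilde\chi_j$, zero initial data, and a force which tends to zero in
$L^2(0,n;H^{-1})$. Thus $\uu_j\to\uu$ in $H^1(0,n;H^1_0)$ and $F_j\to F$ in $L^2(Q_n)$. By monotonicity, $\chi_j\to\chi$ in
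$\mathrm C^0([0,n];L^2)$. The identity
\begin{equation}\label{flow}
\iqt|\chi_t|^2+\tfrac12\|\nabla\chi(t)\|^2=\tfrac12\|\nabla\chi_{0n}\|^2+\iqt F\chi_t
\end{equation}
and its analogue for $\chi_j$ give $\partial_t\chi_j\to\chi_t$ in $L^2(Q_n)$, hence in $L^4(Q_n)$. So the sources in the
linear heat equation converge in $L^2(Q_n)$, and $w_j\to w$ by compactness and uniqueness. Schauder's theorem yields a
solution.

We have $R\ge0$ on $\{w<0\}$, so testing \eqref{wn} by $-w^-$ gives $w\ge0$. If $\varkappa=1$, then
\begin{equation}\label{Rlow}
R\ge|\chi_t|^2-\bt\chi_t\ge-\tfrac14\bt^2\one_M\ge-C_0w^2,\qquad C_0:=1/(4c_0^2).
\end{equation}
Let $y'=-C_0y^2$ with $y(0)=T_1(\operatorname{ess\,inf}w_0)\le w_{0n}$. Testing the equation for $y-w$ by $(y-w)^+$ shows
that $w\ge y$.
\end{proof}

\subsection{A priori estimates}
We fix $T>0$, take $n>T$, and omit the index $n$.

\begin{proposition}\label{p:est}
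Under the assumptions of either Theorem \ref{t:weak} or Theorem \ref{t:entropic},
\begin{gather}
\sup_{[0,T]}\calM[\uu]+\|\mmu_\delta\|_{L^2(Q_T)}+\|\uu_{tt}\|_{L^2(0,T;H^{-1})}+\|\chi\be_t\|_{L^1(Q_T)}\le C,\label{e1}\\
\|w\|_{L^\infty(0,T;L^1)}+\|\chi\|_{L^\infty(0,T;H^1)}\le C.\label{e2}
\end{gather}
\begin{enumerate}
\item In the setting of Theorem \ref{t:weak}, for some $p>2$ and all $1\le r<\frac{d+2}{d+1}$,
\begin{gather}
\|\chi_t\|_{L^2(Q_T)}+\|\bt\one_M\|_{L^p(Q_T)}+\|R\|_{L^1(Q_T)}+\|w\|_{L^r(0,T;W^{1,r})}\le C,\label{e3}\\
\iq t\,\be\,\chi_t^-\le C.\label{e4}
\end{gather}
\item In the setting of Theorem \ref{t:entropic},
\begin{equation}\label{e5}
\|\log w\|_{L^2(0,T;H^1)}+\|\chi_t/\sqrt w\|_{L^2(Q_T)}+\|w\|_{L^{7/6}(Q_T)}\le C.
\end{equation}
\end{enumerate}
\end{proposition}

\paragraph{Auxiliary identities.} Let $z\in\mathrm C^2([0,\infty))$ have bounded first and second derivatives. Testing
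\eqref{wn} by $z'(w)\psi$ shows that
\begin{equation}\label{renorm}
z(w)_t-\dive(k\nabla z(w))=z'(w)R-kz''(w)|\nabla w|^2
\end{equation}
in duality with functions $\psi\in H^1\cap L^\infty$, where $k=k(w)$. Here and below, chain rules in time are justified by
mollification in $t$, thanks to the regularity in Problem \ref{p:n}. For $\alpha\in(0,1)$ and $Z:=(1+w)^\alpha$, the
right-hand side of \eqref{renorm} is
\[
R_Z:=\alpha(1+w)^{\alpha-1}R+\frac{1-\alpha}{\alpha}\,k\,\frac{|\nabla Z|^2}{Z}.
\]
Combining this with \eqref{nu}, we find for every $\phi\in\mathrm C^2([0,1])$
\begin{equation}\label{Zphi}
\frac{\mathrm d}{\mathrm dt}\io Z\phi(\chi)
=\io\Big(\phi'(\chi)Z\nu-\phi''(\chi)Z|\nabla\chi|^2-(1+k)\phi'(\chi)\nabla Z\cdot\nabla\chi+\phi(\chi)R_Z\Big).
\end{equation}
Finally, integrating the term $\be\chi_t$ in \eqref{flow} by parts in time gives
\begin{equation}\label{phasen}
\iqt|\chi_t|^2+\tfrac12\|\nabla\chi(t)\|^2
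=\tfrac12\|\nabla\chi_{0n}\|^2+\Big[\io\chi\be\Big]_0^t-\iqt\chi\be_t+\iqt(\bt-\gamma(\chi))\chi_t .
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:est}]
{\bf First a priori estimate:} \emph{test \eqref{momdelta} by $\uu_t$.} Since $\lambda_\delta\le1$, identity
\eqref{endelta} and the Young, Korn and Gronwall inequalities bound $\calM[\uu]$ and $\mmu_\delta$. The equation then bounds
$\uu_{tt}$. These bounds hold for every measurable coefficient $\chi$ with values in $[0,1]$. Moreover,
\begin{equation}\label{chiet}
\chi\be_t=T_n'(e(\uu))\,\lambda_\delta\,\E\eps(\uu):\mmu_\delta,
\end{equation}
which completes the proof of \eqref{e1}.

\medskip
\noindent{\bf Second a priori estimate, for $\sigma>1$:} \emph{reduction to the mushy region.} Put
$Y:=\iq\bt^2\one_M$. By \eqref{nu} we have $|\bt\chi_t|\le\frac12|\chi_t|^2+\frac12\bt^2\one_M$. Hence \eqref{phasen},
\eqref{e1} and equation \eqref{wn} tested by $1$ give
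\begin{equation}\label{Y1}
\iq|\chi_t|^2+\sup_{[0,T]}\|\nabla\chi\|^2+\|R\|_{L^1(Q_T)}+\sup_{[0,T]}\|w\|_{L^1}\le C(1+Y).
\end{equation}
Taking $\phi=1$ in \eqref{Zphi}, we obtain for every $\alpha\in(0,1)$
\begin{equation}\label{Y2}
\iq\Big(\frac{|\nabla Z|^2}{Z}+|R_Z|\Big)\le C_\alpha(1+Y).
\end{equation}

\medskip
\noindent{\bf Third a priori estimate, for $\sigma>1$:} \emph{test \eqref{nu} by $(2-\chi)Z$.} Fix
$\alpha\in(1/\sigma,1)$. In \eqref{Zphi} choose $\phi(\chi)=2\chi-\chi^2/2$, so that $1\le\phi'\le2$ and $\phi''=-1$. The mixed
term is at most $\frac12Z|\nabla\chi|^2+C|\nabla Z|^2/Z$ in modulus. Using \eqref{nu}, \eqref{Y1} and \eqref{Y2}, we get
\begin{equation}\label{Y3}
\iq\Big(Z(\be+\bt)\one_M+Z|\nabla\chi|^2\Big)\le C(1+Y).
\end{equation}
Now $Z\ge c\,\bt^{\alpha\sigma}$. So $\iq\bt^p\one_M\le C(1+Y)$ with $p:=1+\alpha\sigma>2$, and Young's inequality yields
$Y\le C$. Thus the left-hand sides of \eqref{Y1}--\eqref{Y3} are bounded. The bound for $w$ in $L^r(0,T;W^{1,r})$ follows from
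\eqref{Y1} and from \eqref{Y2} with $\alpha$ close to $1$, by the interpolation argument of Boccardo and Gallou\"et
\cite{BG}. This proves \eqref{e2} and \eqref{e3}.

\medskip
\noindent{\bf Fourth a priori estimate, for $\sigma>1$:} \emph{differentiate \eqref{chin} in time and use the weight
$\chi$.} We keep $\alpha\in(1/\sigma,1)$ fixed. By \eqref{renorm} with $z=\Theta_n$ and by \eqref{Theta},
\[
\bt_t=\dive\ba+b,\qquad\text{where}\quad|\ba|\le C|\nabla Z|,\quad|b|\le C\big(|R|+|\nabla Z|^2/Z\big).
\]
Let $0<h<n-T$, and let $\ba^h(t)$, $b^h(t)$ be the averages of $\ba$, $b$ over $(t,t+h)$. The function $y:=D_h\chi$ satisfies
\begin{equation}\label{yeq}
y_t-\Delta y+D_h\xi=D_h\be-D_h\gamma(\chi)+\dive\ba^h+b^h,\qquad y\,D_h\xi\ge0,
\end{equation}
again in duality with $H^1\cap L^\infty$. Introduce polar coordinates $y^-=N\sin\omega$, $Z=N\cos\omega$, with
$\omega\in[0,\pi/2)$, and the function
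\[
G=G(y,Z):=\sqrt{(y^-)^2+Z^2}-Z=N-Z .
\]
It is of class $\mathrm C^{1,1}$ for $Z\ge1$, and $(y^--Z)^+\le G\le y^-$. Its derivatives are $G_y=-\sin\omega$ and
$G_Z=\cos\omega-1$. Therefore
\[
\nabla G_y\cdot\nabla y+\nabla G_Z\cdot\nabla Z=N|\nabla\omega|^2,\qquad
|\nabla(\chi G_y)|+|\nabla(\chi G_Z)|\le2\big(\chi|\nabla\omega|+|\nabla\chi|\big).
\]
Since $G_y\nabla y=\nabla G-G_Z\nabla Z$, the first of these relations gives
\[
-\io\nabla y\cdot\nabla(\chi G_y)=-\io\chi N|\nabla\omega|^2+\io G\Delta\chi+\io\nabla Z\cdot\nabla(\chi G_Z).
\]
We test \eqref{yeq} by $\chi G_y$, test the equation for $Z$ by $\chi G_Z$, and add. We have $G_yD_h\xi\ge0$ and
$-\chi_t-\Delta\chi=\nu-2\chi_t$, so
\begin{align*}
&\frac{\mathrm d}{\mathrm dt}\io\chi G+\io G\,(\nu-2\chi_t)+\io\chi N|\nabla\omega|^2\\
&\quad\le\io\Big((1-k)\nabla Z\cdot\nabla(\chi G_Z)-\ba^h\cdot\nabla(\chi G_y)\Big)
+\io\Big(|R_Z|+|b^h|+\chi|D_h\be|+C|y|\Big).
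\end{align*}
The first integrand on the right is at most
\[
\chi Z|\nabla\omega|^2+Z|\nabla\chi|^2+C\,\frac{|\nabla Z|^2+|\ba^h|^2}{Z},
\]
and its first summand is absorbed on the left because $Z\le N$. We multiply by $t$, integrate over $(0,T)$, and let
$h\downarrow0$ with $n$ fixed. This is legitimate, since $\nu$ is bounded, $y\to\chi_t$ and $\ba^h\to\ba$ in $L^2(Q_T)$, and
$D_h\be\to\be_t$ and $b^h\to b$ in $L^1(Q_T)$. We obtain
\[
\iq t\,G(\chi_t,Z)(\nu-2\chi_t)\le C\iq\Big(Z|\nabla\chi|^2+\frac{|\nabla Z|^2}{Z}+|R|+|\chi\be_t|+|\chi_t|\Big)\le C,
\]
by the previous estimates. The integrand on the left vanishes outside $\{\chi_t<0\}$. By \eqref{nu}, this set lies in $M$ up to
a null set, and on it $\nu-2\chi_t\ge\be-L$. Consequently
\[
\iq t\,\be\,\chi_t^-\le C+T\iq Z\be\one_M+LT\iq\chi_t^-,
\]
and \eqref{e4} follows from \eqref{Y3}.

\medskip
\noindent{\bf Fifth a priori estimate, for $\mathsf c=\mathsf K=\varkappa=1$:} \emph{energy and entropy.} We add
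\eqref{phasen} to equation \eqref{wn} tested by $1$. The terms $|\chi_t|^2$ and $\bt\chi_t$ cancel, which leaves
\begin{equation}\label{totn}
\Big[\io\Big(w+\tfrac12|\nabla\chi|^2+\widehat\gamma(\chi)-\chi\be\Big)\Big]_0^t
=\iqt\Big(T_n(g+\V\mmu_\delta:\mmu_\delta)-\chi\be_t\Big).
\end{equation}
Together with \eqref{e1}, this gives \eqref{e2}. Since $w\ge c/(1+t)$, we may take $z=\log$ in \eqref{renorm}:
\begin{equation}\label{entn}
(\log w)_t+\frac{\bt}{w}\chi_t-\Delta\log w=|\nabla\log w|^2+\frac{|\chi_t|^2+T_n(g+\V\mmu_\delta:\mmu_\delta)}{w}.
\end{equation}
We integrate over $Q_T$ and use $\bt\le w$ and $|\chi_t|\le\frac12|\chi_t|^2/w+\frac12w$. This bounds the first two terms
of \eqref{e5}, and it bounds the right-hand side of \eqref{entn} in $L^1(Q_T)$.

\medskip
\noindent{\bf Sixth a priori estimate, for $\mathsf c=\mathsf K=\varkappa=1$:} \emph{higher integrability of $w$.} In
\eqref{Zphi} take $\alpha=1/2$ and $\phi(\chi)=(1+\chi)^{1/4}$. Then $\phi'\ge\phi/8$ and $-\phi''=3(\phi')^2/\phi$ on $[0,1]$.
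By \eqref{Rlow} and $\bt\le Z^2$,
\[
R_Z=\frac{R}{2Z}+\frac{|\nabla Z|^2}{Z}\ge-\tfrac18Z\bt\one_M+\frac{|\nabla Z|^2}{Z}.
\]
The negative term is compensated by $\phi'Z\nu\ge\frac18\phi Z\bt\one_M-L\phi'Z$. Hence
\[
\frac{\mathrm d}{\mathrm dt}\io Z\phi+L\io\phi'Z
\ge\io\Big(\frac{3(\phi')^2}{\phi}Z|\nabla\chi|^2-2\phi'\nabla Z\cdot\nabla\chi+\phi\frac{|\nabla Z|^2}{Z}\Big)
\ge\frac23\io\frac{|\nabla Z|^2}{Z}.
\]
So $v:=(1+w)^{1/4}$ is bounded in $L^2(0,T;H^1)\cap L^\infty(0,T;L^4)$. Since
$\io v^{14/3}\le\|v\|_{L^6}^2\|v\|_{L^4}^{8/3}$, the last bound in \eqref{e5} follows.
\end{proof}

\section{Analysis of the degenerating momentum equation}\label{s:linear}

\subsection{A smoothing operator}
Choose $c_*>0$ such that $|\E\eta|^2\le c_*^2\,\E\eta:\eta$ for all symmetric $\eta$. Fix an even function
$\rho\in\mathrm C^\infty_{\rm c}(-1/c_*,1/c_*)$ with integral one, and define
\[
S_r:=\int_\R\rho(s)\cos(rs\sqrt A)\,\mathrm ds=\widehat\rho(r\sqrt A),\qquad
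\widehat\rho(\ell):=\int_\R\rho(s)\cos(s\ell)\,\mathrm ds .
\]
Here $\widehat\rho$ is a Schwartz function with $\widehat\rho(0)=1$. By the spectral theorem, $S_r$ is symmetric, commutes with
$A$, and maps $H^{-1}$ into the domain of every power of $A$. As $r\downarrow0$,
\begin{equation}\label{Sr}
S_r\to\mathrm{Id}\ \text{ strongly on }L^2\text{ and on }H^1_0,\qquad r^2S_r\to0\ \text{ strongly from }H^{-1}\text{ to }H^1_0,
\end{equation}
with uniformly bounded operator norms. The second statement holds because $\ell^2\widehat\rho(\ell)$ is bounded and vanishes
at $\ell=0$.

\begin{lemma}\label{l:local}
There are $r_0\in(0,1]$ and $C>0$ with the following property. Let $r\le r_0$, let $B_r,B_{2r},B_{3r}$ be balls with a common
center $x_0\in\Omega$, and let $\vv\in L^2$ be extended by zero to $\R^d$. Then
\begin{equation}\label{loc1}
\|\eps(S_r\vv)\|_{L^\infty(\Omega\cap B_r)}\le Cr^{-1-d/2}\|\vv\|_{L^2(B_{2r})}.
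\end{equation}
If the extension satisfies $\eps(\vv)\in L^2(B_{3r})$, then also
\begin{equation}\label{loc2}
\|\eps(S_r\vv)\|_{L^\infty(\Omega\cap B_r)}\le Cr^{-d/2}\|\eps(\vv)\|_{L^2(B_{3r})}.
\end{equation}
\end{lemma}
\begin{proof}
For $\vv\in H^1_0$, the function $\mathbf U(t):=\cos(t\sqrt A)\vv$ solves $\mathbf U_{tt}+A\mathbf U=0$. Its energy flux
$\E\eps(\mathbf U)\mathbf U_t$ is bounded in modulus by $c_*(\frac12|\mathbf U_t|^2+e(\mathbf U))$. Hence the energy contained in
$\Omega\cap B_{2r-c_*t}$ is nonincreasing for $t\ge0$. If this energy vanishes initially, then $\mathbf U(t)=\vv$ in
$\Omega\cap B_r$ for $|t|\le r/c_*$. Thus
\begin{equation}\label{fsp}
\vv\in H^1_0,\quad\eps(\vv)=0\text{ in }\Omega\cap B_{2r}\qquad\Longrightarrow\qquad S_r\vv=\vv\text{ in }\Omega\cap B_r .
\end{equation}
By density, $S_r\vv=0$ in $\Omega\cap B_r$ whenever $\vv\in L^2$ vanishes in $B_{2r}$.

To prove \eqref{loc1} we may therefore suppose that $\vv=0$ outside $B_{2r}$. The function $\zz:=S_r\vv$ satisfies
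$\|\zz\|+r^2\|A\zz\|+r^3\|A\zz\|_{H^1}\le C\|\vv\|$. By interpolation and \eqref{adn},
$\|\zz\|_{W^{2,6}}\le Cr^{-2-d/3}\|\vv\|$. Now \eqref{loc1} follows from the Gagliardo--Nirenberg inequality
\[
\|\nabla\zz\|_{L^\infty}\le C\|\zz\|_{W^{2,6}}^{\beta}\|\zz\|^{1-\beta},\qquad\beta=\frac{1+d/2}{2+d/3}.
\]

For \eqref{loc2}, suppose first that $\overline{B_{2r}}\subset\Omega$. Take $\rig$ from \eqref{korn} on $B_{2r}$, and
$\zeta\in\mathrm C^\infty_{\rm c}(\Omega)$ with $\zeta=1$ on $B_{2r}$. By \eqref{fsp}, $\eps(S_r(\zeta\rig))=0$ in $B_r$. So it
suffices to apply \eqref{loc1} to $\vv-\zeta\rig$. Otherwise $\overline{B_{2r}}$ meets $\partial\Omega$. If $r_0$ is small, the
exterior ball condition then provides a ball of radius $r/2$ in $B_{3r}\setminus\Omega$. Hence \eqref{korn} holds on $B_{3r}$
with $\rig=\mathbf 0$, and we conclude by \eqref{loc1}.
\end{proof}

The next lemma is the place where \eqref{super} enters. Note the time shift in its statement.

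\begin{lemma}\label{l:weight}
Let $\chi$ be $L$-admissible and let $\uu$ be a weak solution of \eqref{mom}. There is $C>0$ such that, for all $r\le r_0$ and
almost all $t>0$,
\begin{equation}\label{weight}
\io\chi(t)\,\big|\eps\big(S_r\uu_t(t+r^2)\big)\big|^2\le C\big(\|\mmu(t+r^2)\|^2+\|\uu_t(t+r^2)\|^2\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $\{x_i\}$ be a maximal $r$-separated subset of $\Omega$. The balls $B_r(x_i)$ cover $\Omega$, and the overlap of the balls
$B_{3r}(x_i)$ is bounded in terms of $d$. Fix one center, drop it from the notation, and put
\[
m(t):=r^{-d}\int_{\Omega\cap B_r}\chi(t),\qquad\vv:=\uu_t(t+r^2).
\]
By \eqref{lsc} and \eqref{kernel},
\begin{equation}\label{harnack}
\chi(x,t+r^2)\ge c_\Omega m(t)-Lr^2\qquad\text{for all }x\in\Omega\cap B_{3r},\ t>0 .
\end{equation}
We have to estimate
\[
I:=\int_{\Omega\cap B_r}\chi(t)|\eps(S_r\vv)|^2\le r^dm(t)\,\|\eps(S_r\vv)\|^2_{L^\infty(\Omega\cap B_r)}.
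\]
If $c_\Omega m(t)\le2Lr^2$, then \eqref{loc1} gives $I\le C\|\vv\|^2_{L^2(B_{2r})}$.

The remaining times form an open set, since $m$ is continuous. For these times, \eqref{harnack} gives
$\chi(\cdot,t+r^2)\ge c_\Omega m(t)/2\ge Lr^2$ on $\Omega\cap B_{3r}$. So the corresponding space-time cylinders lie in $\calO$, and on
them $\partial_t\eps(\uu)=\mmu/\sqrt\chi$ is square integrable up to $\partial\Omega$, locally in time. Extension by zero commutes
with $\partial_t$, and it commutes with $\eps$ on $H^1_0$. Therefore, for almost all such $t$, the extension of $\vv$ satisfies
$\eps(\vv)=\one_\Omega\,(\mmu/\sqrt\chi)(t+r^2)$ in $B_{3r}$. Now \eqref{loc2} gives
\[
I\le Cm(t)\int_{\Omega\cap B_{3r}}\frac{|\mmu(t+r^2)|^2}{\chi(t+r^2)}\le C\int_{\Omega\cap B_{3r}}|\mmu(t+r^2)|^2 .
\]
Summation over the centers proves \eqref{weight}.
\end{proof}

\subsection{Proof of Theorem \ref{t:linear}}
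\noindent\emph{Step 1: every weak solution satisfies \eqref{enid}.} Put $\mmu^r:=\sqrt\chi\,\eps(S_r\uu_t)$. We claim that
\begin{equation}\label{claim}
\mmu^r\weakto\mmu\quad\text{in }L^2(Q_T)\quad\text{as }r\downarrow0 .
\end{equation}
To remove the time shift from \eqref{weight}, write
\[
S_r\uu_t(t+r^2)-S_r\uu_t(t)=r^2S_r\,D_{r^2}\uu_t(t).
\]
We have $D_{r^2}\uu_t\to\uu_{tt}$ in $L^2(0,T;H^{-1})$. By \eqref{Sr}, the right-hand side thus tends to zero in
$L^2(0,T;H^1_0)$. Lemma \ref{l:weight} now shows that $(\mmu^r)$ is bounded in $L^2(Q_T)$. In particular $\eps(S_r\uu_t)$ is
bounded in $L^2_{\rm loc}(\calO)$. It converges to $\eps(\uu_t)$ in distributions, hence weakly in $L^2_{\rm loc}(\calO)$. Since
$\mmu^r=\mmu=0$ outside $\calO$, the claim follows.

The momentum equation can be written as
\[
\uu_{tt}+A\uu=\dive\big(\sqrt\chi\,(\V\mmu-\sqrt\chi\,\E\eps(\uu))\big)+\ff .
\]
The function $S_r\uu_t\in H^1(0,T;H^1_0)$ is an admissible test function. As $S_r$ is symmetric and commutes with $A$, we get
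\[
\tfrac12\Big[\langle\uu_t,S_r\uu_t\rangle+\langle A\uu,S_r\uu\rangle\Big]_0^t
+\iqt\big(\V\mmu-\sqrt\chi\,\E\eps(\uu)\big):\mmu^r=\iqt\ff\cdot S_r\uu_t .
\]
The pair $(\uu,\uu_t)$ is weakly continuous with values in $H^1_0\times L^2$. So \eqref{Sr} and \eqref{claim} yield \eqref{enid} for
every $t$. It follows that $\calM[\uu]$ is continuous, and the weak continuity is in fact strong. The difference of two weak
solutions is a weak solution with zero data. Hence \eqref{enid} and Gronwall's lemma give uniqueness.

\medskip
\noindent\emph{Step 2: weak convergence and existence.} Let $\chi_n,\delta_n$ be as in part 2; the choice $\chi_n=\chi$ is always
available. By the First a priori estimate, along a subsequence, $\uu_n$ converges weakly$^*$ to some $\uu$ in the spaces of
Definition \ref{d:mom}, and $\mmu_n\weakto\tilde\mmu$ in $L^2(Q_T)$, for all $T$. Moreover
$(\uu_n(t),\partial_t\uu_n(t))\weakto(\uu(t),\uu_t(t))$ in $H^1_0\times L^2$ for every $t$.

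Let $(x,t)\in\calO$. By \eqref{lsc}, there is $\tau\in(0,t)$ with $P_\tau\chi(t-\tau)(x)>L\tau$. Since $P_\tau$ maps $L^2$ to
$L^\infty$, we have $P_\tau\chi_n\to P_\tau\chi$ uniformly on each $Q_T$. By \eqref{adm}, the functions $\chi_n$ are therefore
bounded away from zero in a fixed neighborhood of $(x,t)$, uniformly for large $n$. It follows that
\[
\eps(\partial_t\uu_n)=\frac{\mmu_n}{\sqrt{\chi_n+\delta_n}}\weakto\frac{\tilde\mmu}{\sqrt\chi}\qquad\text{in }L^2_{\rm loc}(\calO).
\]
So condition 2 of Definition \ref{d:mom} holds with $\mmu=\tilde\mmu\one_\calO$. Furthermore
$\sqrt{\chi_n+\delta_n}\,\mmu_n\weakto\sqrt\chi\,\tilde\mmu=\sqrt\chi\,\mmu$. Passing to the limit in \eqref{momdelta}, we see that
$\uu$ is a weak solution. This completes the proof of part 1.

\medskip
\noindent\emph{Step 3: strong convergence.} The functions $\lambda_n:=\chi_n/\sqrt{\chi_n+\delta_n}$ are bounded by one and converge
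in measure to $\sqrt\chi$. Subtract \eqref{enid} from \eqref{endelta}, and expand the quadratic terms in $\uu_n-\uu$ and
$\mmu_n-\mmu$. The mixed terms converge by Step 2, because $\V\tilde\mmu:\mmu=\V\mmu:\mmu$ and
$\sqrt\chi\,\tilde\mmu=\sqrt\chi\,\mmu$. We find
\[
\calM[\uu_n-\uu](t)+\iqt\V(\mmu_n-\mmu):(\mmu_n-\mmu)=\iqt\lambda_n\E\eps(\uu_n-\uu):(\mmu_n-\mmu)+o_n(t),
\]
where the functions $o_n$ are uniformly bounded on $[0,T]$ and tend to zero pointwise. By the Young and Gronwall inequalities, the
left-hand side is at most $C\big(|o_n(t)|+\int_0^t|o_n|\big)$, which tends to zero. Since the limit is unique, the whole sequence
converges.\qed

\section{Proofs of Theorems \ref{t:weak} and \ref{t:entropic}}\label{s:proofs}
Let $(w_n,\uu_n,\chi_n)$ solve Problem \ref{p:n}. We restore the index $n$ in $\mmu_n,\be_n,\bt_n,F_n,R_n,\xi_n,M_n$. All
convergences below hold for every $T>0$, along a diagonal subsequence.

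\subsection{Proof of Theorem \ref{t:weak}}
\noindent\emph{Step 1: compactness.} By \eqref{e3} and \eqref{wn}, $\partial_tw_n$ is bounded in $L^1(0,T;(W^{1,r'})')$ for
$1<r<\frac{d+2}{d+1}$. Proposition \ref{p:est} and the Aubin--Lions--Simon theorem \cite{simon} give
\begin{gather*}
w_n\weakto w\ \text{ in }L^r(0,T;W^{1,r}),\qquad w_n\to w\ \text{ in }L^1(Q_T)\text{ and a.e.},\\
\partial_t\chi_n\weakto\chi_t\ \text{ in }L^2(Q_T),\qquad\chi_n\to\chi\ \text{ in }\mathrm C^0([0,T];L^2)\text{ and a.e.}
\end{gather*}
Moreover $\chi_n(t)\weakto\chi(t)$ in $H^1$ for every $t$, and $\chi$ is weakly continuous with values in $H^1$. Since $\Theta$ is
Lipschitz, $\bt_n\to\teta:=\Theta(w)$ in $L^1(Q_T)$ and a.e. By \eqref{nu} and \eqref{e3}, the products $\bt_n\partial_t\chi_n$ are
bounded in $L^s(Q_T)$ for some $s>1$. With Egorov's theorem, this yields
\begin{equation}\label{prod}
\bt_n\partial_t\chi_n\weakto\teta\chi_t\qquad\text{in }L^1(Q_T).
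\end{equation}

\medskip
\noindent\emph{Step 2: the momentum equation and the phase inclusion.} Inequality \eqref{adm} passes to the limit, so $\chi$ is
$L$-admissible. Let $\uu$ be the corresponding weak solution of \eqref{mom}, and put
\[
e:=e(\uu)\in\mathrm C^0([0,T];L^1),\qquad\Pi:=\sqrt\chi\,\E\eps(\uu):\mmu\in L^1(Q_T).
\]
Theorem \ref{t:linear}, together with \eqref{e1} and \eqref{chiet}, gives
\begin{equation}\label{strong}
\begin{gathered}
\eps(\uu_n)\to\eps(\uu),\quad\mmu_n\to\mmu\quad\text{in }L^2(Q_T),\\
\be_n\to e,\quad\chi_n\partial_t\be_n\to\Pi\quad\text{in }L^1(Q_T),\qquad\be_n(t)\to e(t)\quad\text{in }L^1\text{ for all }t.
\end{gathered}
\end{equation}
Hence $F_n\to F:=e+\teta-\gamma(\chi)$ in $L^1(Q_T)$. Let $m$ be a weak$^*$ limit of $\one_{M_n}$ in $L^\infty$. Then $0\le m\le1$,
and the a.e.\ convergence of $\chi_n$ shows that $m=1$ a.e.\ in $M:=\{0<\chi<1\}$. By \eqref{nu},
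\[
\xi_n=(1-\one_{M_n})F_n\weakto\xi:=(1-m)F\qquad\text{in }L^1(Q_T).
\]
The inequalities $\xi_n(\eta-\chi_n)\le0$, for $\eta\in\{0,1\}$, pass to the limit because $\chi_n$ converges boundedly a.e. So
$\xi\in\partial I_{[0,1]}(\chi)$ a.e., and \eqref{wphase} follows from \eqref{chin}.

\medskip
\noindent\emph{Step 3: the work of the elastic driving force.} Along a subsequence, $(\partial_t\chi_n)^-$ converges weakly in
$L^2(Q_T)$ to a function not smaller than $\chi_t^-$. Also $\min\{\be_n,j\}\to\min\{e,j\}$ in $L^2(Q_T)$ for each $j$. Letting
$n\to\infty$ and then $j\to\infty$ in \eqref{e4}, we obtain
\[
\Gamma:=e\chi_t^-+|\Pi|\in L^1(\Omega\times(s,T))\qquad\text{for all }0<s<T.
\]
We claim that, for all $0<s<t$,
\begin{equation}\label{work}
\liminf_{h\downarrow0}\int_s^t\!\!\io e\,D_h\chi\ \ge\ \int_s^t\!\!\io e\chi_t=\Big[\io\chi e\Big]_s^t-\int_s^t\!\!\io\Pi .
\end{equation}

Let $\Xi:=\chi\eps(\uu)$. Passing to the limit in $\partial_t(\chi_n\eps(\uu_n))=\partial_t\chi_n\,\eps(\uu_n)+\lambda_n\mmu_n$ gives
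\[
\Xi_t=\chi_t\,\eps(\uu)+\sqrt\chi\,\mmu\in L^1(Q_T).
\]
In this step we use representatives of $\chi$ and $\Xi$ which are absolutely continuous in time for almost all $x$, and we represent
$e$ by $\E\Xi:\Xi/(2\chi^2)$ where $\chi>0$. At each time, they agree a.e.\ in $\Omega$ with the previous ones. For $\eta>0$, the
quantity $(\chi-\eta)^+e$ is a locally Lipschitz function of $(\chi,\Xi)$. So for almost all $x$ it is absolutely continuous in time,
for all $\eta>0$ at once, and
\begin{equation}\label{ode}
\big((\chi-\eta)^+e\big)_t=\one_{\{\chi>\eta\}}\Big(e\chi_t+\frac{\chi-\eta}{\chi}\,\Pi\Big)\ge-\Gamma .
\end{equation}
Integrate over $\Omega\times(s,t)$ and let $\eta\downarrow0$. The negative part of $e\chi_t$ is integrable, so monotone and dominated
convergence give the equality in \eqref{work}.

Next, suppose that $\chi(x,\tau+h)<\chi(x,\tau)$. Integrate \eqref{ode} at the point $x$ over $(\tau,\tau+h)$, with
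$\eta>\chi(x,\tau+h)$, and let $\eta\downarrow\chi(x,\tau+h)$. The result is
\[
e(x,\tau)\,D_h\chi(x,\tau)\ge-\frac1h\int_\tau^{\tau+h}\Gamma(x,\cdot).
\]
This is trivially true if $\chi(x,\tau+h)\ge\chi(x,\tau)$. The right-hand side converges to $-\Gamma$ a.e.\ and in
$L^1(\Omega\times(s,t))$, and $D_h\chi\to\chi_t$ a.e. Fatou's lemma yields the inequality in \eqref{work}.

\medskip
\noindent\emph{Step 4: the chain rule and the strong convergence of $\partial_t\chi_n$.} By \eqref{prod} and \eqref{strong}, the
right-hand side of \eqref{phasen} converges. Hence, for every $t$,
\begin{equation}\label{Lambda}
\iqt|\partial_t\chi_n|^2+\tfrac12\|\nabla\chi_n(t)\|^2\to
\Lambda(t):=\tfrac12\|\nabla\chi_0\|^2+\Big[\io\chi e\Big]_0^t+\iqt\big((\teta-\gamma(\chi))\chi_t-\Pi\big).
\end{equation}
The function $\Lambda$ is continuous. Define
\[
J(t):=\iqt|\chi_t|^2+\tfrac12\|\nabla\chi(t)\|^2-\Lambda(t).
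\]
Then $J$ is lower semicontinuous, $J(0)=0$, and $J\le0$ by \eqref{Lambda}. We show that $J\equiv0$.

By \eqref{e3}, $m\teta\in L^2(Q_T)$. On $\{\chi=0\}$ we have $\xi\le0$, hence $0\le(1-m)e\le L$ there. Therefore
\[
q:=m(\teta-\gamma(\chi))-(1-m)e\one_{\{\chi=0\}}-\chi_t\in L^2(Q_T).
\]
Since $m=1$ on $M$ and $\chi_t=0$ a.e.\ outside $M$, we have $q\chi_t=(\teta-\gamma(\chi)-\chi_t)\chi_t$. Equation \eqref{wphase} reads
$-\Delta\chi=e+q-(1-m)e\one_{\{\chi=1\}}$. We test it by $\psi-\chi(\tau)$, where $\psi\in H^1$ and $0\le\psi\le1$. The last term then has a
favorable sign. By convexity, for almost all $\tau$ and all such $\psi$,
\begin{equation}\label{vi}
\tfrac12\|\nabla\psi\|^2-\tfrac12\|\nabla\chi(\tau)\|^2\ge\io\big(e(\tau)+q(\tau)\big)\big(\psi-\chi(\tau)\big).
\end{equation}
Choose $\psi=\chi(\tau+h)$, divide by $h$, and integrate over $\tau\in(s,t)$, where $0<s<t$ are Lebesgue points of
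$\|\nabla\chi(\cdot)\|^2$. Letting $h\downarrow0$ and using \eqref{work}, we obtain $J(t)\ge J(s)$. As
$\liminf_{s\downarrow0}J(s)\ge J(0)=0$, it follows that $J=0$ almost everywhere.

Now let $t>0$ be arbitrary. Since $\|q(\cdot)\|^2$ is locally integrable, there are times $\tau_j\to t$ at which \eqref{vi} holds,
$J(\tau_j)=0$, and $|\tau_j-t|^{1/2}\|q(\tau_j)\|\le1$. Take $\tau=\tau_j$ and $\psi=\chi(t)$ in \eqref{vi}. The right-hand side tends
to zero, because $\|\chi(t)-\chi(\tau_j)\|=o(|\tau_j-t|^{1/2})$, $\chi$ is bounded, and $e$ is continuous with values in $L^1$. Hence
$J(t)\ge0$, and $J\equiv0$.

In particular $\|\nabla\chi(\cdot)\|$ is continuous, so $\chi\in\mathrm C^0([0,T];H^1)$. Both terms on the left of \eqref{Lambda} are
weakly lower semicontinuous, and their sum converges to the sum of the corresponding terms for $\chi$. Therefore
\begin{equation}\label{chitstrong}
\partial_t\chi_n\to\chi_t\qquad\text{in }L^2(Q_T).
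\end{equation}

\medskip
\noindent\emph{Step 5: the enthalpy equation and the energy equality.} By \eqref{chitstrong}, the convergence \eqref{prod} also holds
in measure, so it is strong. Together with \eqref{strong}, this gives
\[
R_n\to g+\varkappa|\chi_t|^2+\varkappa\V\mmu:\mmu-\teta\chi_t\qquad\text{in }L^1(Q_T).
\]
Equation \eqref{wn} is the filtration equation $\partial_tw_n-\Delta\widehat k(w_n)=R_n$, with $\widehat k$ a primitive of $k$. Its
$L^1$-contraction property (see, e.g., \cite{otto}) states that
\[
\|w_n(t)-w_j(t)\|_{L^1}\le\|w_{0n}-w_{0j}\|_{L^1}+\|R_n-R_j\|_{L^1(Q_t)}.
\]
Hence $w_n\to w$ in $\mathrm C^0([0,T];L^1)$. Since $k(w_n)\nabla w_n\weakto k(w)\nabla w$ in $L^1(Q_T)$, we arrive at \eqref{wheat}.

The equality \eqref{total} is the sum of \eqref{wheat} with $\varphi=1$, of \eqref{enid}, and of the identity $J(t)=0$. The lower bound
for $\teta$ follows from Lemma \ref{l:exist}.\qed

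\subsection{Proof of Theorem \ref{t:entropic}}
\noindent\emph{Step 1: compactness.} By \eqref{e5} and \eqref{entn}, $\log w_n$ is bounded in $L^2(0,T;H^1)$, and its time derivative is
bounded in $L^1(0,T;(W^{1,4})')$. So $\log w_n$ converges in $L^2(Q_T)$ and a.e.\ to a function which we call $\log\teta$. Lemma
\ref{l:exist} gives $\teta\ge c/(1+t)$. By the bound in $L^{7/6}(Q_T)$, both $w_n$ and $\bt_n$ converge to $\teta$ in $L^1(Q_T)$.

By \eqref{e2} and \eqref{e5}, $\partial_t\chi_n=(\partial_t\chi_n/\sqrt{w_n})\sqrt{w_n}$ is bounded in
$L^2(0,T;L^1)\cap L^{14/13}(Q_T)$. Hence $\chi_n\to\chi$ in $\mathrm C^0([0,T];L^2)$ and a.e., and
\[
\partial_t\chi_n\weakto\chi_t\ \text{ in }L^{14/13}(Q_T),\qquad\partial_t\chi_n/\sqrt{w_n}\weakto\chi_t/\sqrt\teta\ \text{ in }L^2(Q_T).
\]

\medskip
\noindent\emph{Step 2: passage to the limit.} Step 2 of the previous proof applies unchanged. It shows that $\chi$ is $L$-admissible and
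yields \eqref{strong}, the momentum equation and \eqref{wphase}.

Test \eqref{entn} by $\varphi\ge0$. The factor $\bt_n/w_n$ is bounded and tends to $1$ a.e., so the left-hand side converges to the
right-hand side of \eqref{entropy}. The term containing $T_n$ converges by \eqref{strong} and the lower bound for $w_n$. The two
remaining terms are weakly lower semicontinuous. This proves \eqref{entropy}.

Finally, testing \eqref{nu} by $\chi_n-\chi$ gives
\[
\iq\nabla\chi_n\cdot\nabla(\chi_n-\chi)=\iq\big(F_n\one_{M_n}-\partial_t\chi_n\big)(\chi_n-\chi)\to0,
\]
since the first factor on the right is uniformly integrable and the second tends to zero boundedly a.e. So $\nabla\chi_n\to\nabla\chi$ in
$L^2(Q_T)$. We can therefore pass to the limit in \eqref{totn} for almost all $t$. Adding \eqref{enid} to the result gives
\eqref{total}.\qed

\end{document}
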